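# QED corrections to $BR[B\to X_s\gamma]$ beyond ${\cal O}(\alpha_{em}/\alpha_s)$

Claude

*Autonomous unpublished manuscript*

**Abstract.** We resum the leading logarithms $(\alpha_{em}L)^k(\alpha_sL)^n$, $L=\ln M_W^2/m_b^2$, in the $b\to s\gamma$ amplitude for all $k$ and $n$. Earlier calculations stop at $k=1$. The terms with $k=2$ and $k=3$ change the rate by $-0.009\%$ and $-0.0001\%$, and the sum of all further terms is bounded by about $0.005\%$. We also derive the two-loop penguin matrix elements that were missing at order $\alpha_{em}(\alpha_sL)^n$. Their effect is about $-0.02\%$. The three-loop mixing needed to complete that order is not calculated here.

---

The Standard Model prediction for $BR[B\to X_s\gamma]$ now reads $(3.54\pm0.14)\times10^{-4}$, to be compared with the measured $(3.49\pm0.19)\times10^{-4}$ [1]. Its ${\cal O}(\alpha_s)$ part has recently become formally complete. The electroweak corrections amount to about $-3.6\%$ [2], which is close to the whole theoretical uncertainty. They are not complete in the same sense, even at the leading-logarithmic level.

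The ${\cal O}(\alpha_{em}L)$ term was found in ref. [3]. The series $\alpha_{em}L(\alpha_sL)^n$ was summed in ref. [4] with four operators, and in ref. [5] with all the relevant ones. Higher powers of $\alpha_{em}L$ have been studied for $B\to X_s\ell^+\ell^-$ [6,7]. In particular, ref. [7] evolves the four-fermion coefficients through second order in $\alpha_{em}/\alpha_s$. To our knowledge, the dipole coefficient that governs $b\to s\gamma$ has not been obtained beyond first order.

A second gap occurs at order $\alpha_{em}(\alpha_sL)^n$. Ref. [2] contains the complete matching and the dominant QED matrix elements, but omits the ${\cal O}(\alpha_{em}\alpha_s)$ evolution and some suppressed two-loop matrix elements. The gluonic matrix elements of the QCD penguin operators were later calculated in ref. [8]. We have found no published results for their photonic matrix elements, or for the gluonic ones of the QED penguin operators.

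Below, we sum the leading logarithms to all orders in both couplings and supply these matrix elements. Both problems reduce to the two-loop integrals of ref. [8].

We work with five quarks and three charged leptons, and neglect $V_{ub}$ and the $u,d,s$ masses:

$${\cal L}_{eff}={\cal L}_{QCD\times QED}+\frac{4G_F}{\sqrt2}V_{ts}^*V_{tb}\sum_O C_O(\mu)\,O. \tag{1}$$

The operators are built from

$$\begin{aligned}
P_1&=(\bar s_L\gamma_\mu T^ac_L)(\bar c_L\gamma^\mu T^ab_L), & P_2&=(\bar s_L\gamma_\mu c_L)(\bar c_L\gamma^\mu b_L),\\
P_7&=\tfrac{e}{16\pi^2}m_b(\bar s_L\sigma^{\mu\nu}b_R)F_{\mu\nu}, & P_8&=\tfrac{g}{16\pi^2}m_b(\bar s_L\sigma^{\mu\nu}T^ab_R)G^a_{\mu\nu},\\
V^f&=(\bar s_L\gamma_\mu b_L)(\bar f\gamma^\mu f), & A^f&=\tfrac16(\bar s_L\gamma_\mu\gamma_\nu\gamma_\rho b_L)(\bar f\gamma^\mu\gamma^\nu\gamma^\rho f)-\tfrac53V^f .
\end{aligned}\tag{2}$$

For $X=V,A$, we define

$$X=\sum_qX^q,\qquad X^Q=\sum_qQ_qX^q,\qquad X^L=\sum_lX^l .$$

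A tilde denotes the insertion of $T^a\otimes T^a$. The sum in eq. (1) runs over fourteen operators: $P_{1,2,7,8}$ and $X,\tilde X,X^Q,\tilde X^Q,X^L$. The usual penguin operators are

$$P_3=V,\qquad P_4=\tilde V,\qquad P_5=10V+6A,\qquad P_6=10\tilde V+6\tilde A, \tag{3}$$

and likewise for $P_i^Q$. These relations hold in $D=4-2\epsilon$ dimensions. We use the $\overline{\rm MS}$ scheme with anticommuting $\gamma_5$. The evanescent operators have the same Dirac structure for every flavour weight, namely that of eq. (6.2) in ref. [8].

From now on, $C_7$ and $C_8$ stand for the effective coefficients [9,5], i.e. for $C_7+\sum y_OC_O$ and $C_8+\sum z_OC_O$. For $(V,\tilde V,A,\tilde A)$,

$$y=\left(-\tfrac13,-\tfrac49,-\tfrac59,-\tfrac{20}{27}\right),\qquad z=\left(1,-\tfrac16,\tfrac53,-\tfrac5{18}\right).$$

These numbers are multiplied by $-\frac13$ for the charge-weighted operators, and vanish for the remaining ones. All the leading logarithms are generated by the Renormalization Group Equations (RGEs)

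$$\mu\frac{dC}{d\mu}=\left(\frac{\alpha_s}{4\pi}\hat\gamma^s+\frac{\alpha_{em}}{4\pi}\hat\gamma^e\right)^{T}C,\qquad
\mu\frac{d\alpha_s}{d\mu}=-\frac{\beta_0\alpha_s^2}{2\pi},\qquad
\mu\frac{d\alpha_{em}}{d\mu}=\frac{\beta_e\alpha_{em}^2}{2\pi}, \tag{4}$$

with $\beta_0=\frac{23}3$ and $\beta_e=\frac{80}9$. Table 1 gives the matrix $\hat\gamma^s$ of ref. [5] in our basis. The complete matrix $\hat\gamma^e$ is given in table 2.

| $O$ | four-fermion part of $\sum_{O'}\gamma^s_{OO'}O'$ | $\gamma^s_{O7}$ | $\gamma^s_{O8}$ |
|---|---|---|---|
| $P_1$ | $-4P_1+\frac83P_2-\frac29\tilde V$ | $-208/243$ | $173/162$ |
| $P_2$ | $12P_1+\frac43\tilde V$ | $416/81$ | $70/27$ |
| $V$ | $\frac83\tilde V+12\tilde A$ | $-176/81$ | $14/27$ |
| $\tilde V$ | $-\frac{25}9\tilde V+\frac83A+5\tilde A$ | $-152/243$ | $-587/162$ |
| $A$ | $\frac{44}3\tilde V$ | $-752/81$ | $1076/27$ |
| $\tilde A$ | $\frac83V+\frac{41}9\tilde V-9\tilde A$ | $1024/243$ | $2569/162$ |
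| $V^Q$ | $-\frac89\tilde V+12\tilde A^Q$ | $176/243$ | $-14/81$ |
| $\tilde V^Q$ | $\frac{16}{27}\tilde V-9\tilde V^Q+\frac83A^Q+5\tilde A^Q$ | $-136/729$ | $-295/486$ |
| $A^Q$ | $-\frac89\tilde V+12\tilde V^Q$ | $752/243$ | $-104/81$ |
| $\tilde A^Q$ | $\frac4{27}\tilde V+\frac83V^Q+5\tilde V^Q-9\tilde A^Q$ | $6752/729$ | $-139/486$ |
| $V^L,A^L$ | $0$ | $0$ | $0$ |
| $P_7$ | $0$ | $32/3$ | $0$ |
| $P_8$ | $0$ | $-32/9$ | $28/3$ |

Table 1. The QCD anomalous dimensions.

| $O$ | four-fermion part of $\sum_{O'}\gamma^e_{OO'}O'$ | $\gamma^e_{O7}$ | $\gamma^e_{O8}$ |
|---|---|---|---|
| $P_1$ | $-\frac83P_1+\frac{32}{27}U$ | $-832/729$ | $22/243$ |
| $P_2$ | $-\frac83P_2+\frac89U$ | $-208/243$ | $-116/81$ |
| $V$ | $-4A^Q+\frac{16}9U$ | $-20/243$ | $20/81$ |
| $\tilde V$ | $-4\tilde A^Q-\frac{32}{27}U$ | $-176/729$ | $14/243$ |
| $A$ | $-4V^Q-\frac89U$ | $-3752/243$ | $188/81$ |
| $\tilde A$ | $-4\tilde V^Q-\frac{32}{27}U$ | $-752/729$ | $-220/243$ |
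| $\star\ V^Q$ | $-\frac89A-\frac43A^Q+\frac{272}{27}U$ | $308/729$ | $-308/243$ |
| $\star\ \tilde V^Q$ | $-\frac89\tilde A-\frac43\tilde A^Q+\frac{32}{81}U$ | $176/2187$ | $-14/729$ |
| $\star\ A^Q$ | $-\frac89V-\frac43V^Q+\frac8{27}U$ | $-4024/729$ | $-188/243$ |
| $\star\ \tilde A^Q$ | $-\frac89\tilde V-\frac43\tilde V^Q+\frac{32}{81}U$ | $752/2187$ | $-1724/729$ |
| $\star\ V^L$ | $4A^L-8U$ | $-8/27$ | $8/9$ |
| $\star\ A^L$ | $4V^L$ | $-12$ | $0$ |
| $P_7$ | $0$ | $16/9$ | $-8/3$ |
| $P_8$ | $0$ | $0$ | $8/9$ |

Table 2. The QED anomalous dimensions, with $U=V^Q-V^L$. The starred rows and the leptonic columns are absent from ref. [5].

The four-fermion entries of table 2 are one-loop quantities, known from refs. [6,7,10]. They follow from three rules.

- Photon exchange between the two currents turns $V^f$ into $A^f$, and conversely, with coefficient $12Q_dQ_f$. The same holds for octets.
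- The closed penguin contraction of $V^f$ gives $\frac83N_fQ_fU$, where $N_f=3$ for quarks and $1$ for leptons.
- The open contractions of $V$ and $A$ give $\frac83Q_dU$, with an extra factor $C_F=\frac43$ for octets and $Q_d$ for charge-weighted operators.

Since $Q_q^2=\frac13Q_q+\frac29$, no further flavour weights arise, and the basis closes.

The dipole entries of the starred rows are two-loop quantities. Equivalent information should be contained, in another basis and scheme, in the general two-loop RGEs of ref. [11]. We derive them directly, together with the finite parts of the matrix elements. The method is to keep track of colour and charge factors, as was done for anomalous dimensions in ref. [12].

Following ref. [8], we write the on-shell $b\to s\gamma$ amplitude as

$$C_7\langle P_7\rangle+C_8\langle P_8\rangle+\langle P_7\rangle_{tree}\sum_{O\ne P_{7,8}}C_O\left[\frac{\alpha_s}{4\pi}R_O+\frac{\alpha_{em}}{4\pi}R^e_O\right]. \tag{5}$$

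The first two terms include one-loop corrections and carry all the infrared divergences. Vacuum polarization on the external photon is absorbed into the on-shell charge. As the amplitude does not depend on $\mu$,

$$R_O=r_O+\gamma^s_{O7}\,\ell,\qquad R^e_O=r^e_O+\gamma^e_{O7}\,\ell,\qquad \ell=\ln\frac{m_b}{\mu}. \tag{6}$$

The known constants are, from eq. (3.1) of ref. [8],

$$\begin{aligned}
r_2&=-\tfrac{1666}{243}+2a(z)+2b(z)-\tfrac{80}{81}i\pi,\\
r_3&=\tfrac{2392}{243}+\omega-a(1)+2b(1)+\tfrac{56}{81}i\pi,\\
r_4&=-\tfrac{761}{729}-\tfrac16\omega+\tfrac16a(1)+\tfrac53b(1)+2b(z)-\tfrac{148}{243}i\pi,\\
r_5&=\tfrac{56680}{243}+4\omega-16a(1)+32b(1)+\tfrac{896}{81}i\pi,\\
r_6&=\tfrac{5710}{729}-\tfrac23\omega-\tfrac{10}3a(1)+\tfrac{44}3b(1)+12a(z)+20b(z)-\tfrac{2296}{243}i\pi .
\end{aligned}\tag{7}$$

Here $z=m_c^2/m_b^2$ and $\omega=\frac{8\pi}{3\sqrt3}+\frac{32}9X_b$, with $X_b\simeq-0.1684$. The functions $a$ and $b$ are defined in eqs. (3.3) and (3.4) of that paper. They vanish at zero, while $a(1)\simeq4.0859+\frac49i\pi$ and $b(1)\simeq0.0316+\frac4{81}i\pi$.

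Our result for all the other penguin matrix elements is, with $X=V,A$,

$$\begin{aligned}
R_{X^Q}&=-\tfrac13R_X, & R_{\tilde X^Q}&=-\tfrac13R_{\tilde X}+K_X^u+K_X^c,\\
R^e_X&=\tfrac1{12}R_X-\tfrac32\sum_qQ_qK_X^q, & R^e_{\tilde X}&=\tfrac19R_X,\\
R^e_{X^Q}&=-\tfrac1{36}R_X-\tfrac32\sum_qQ_q^2K_X^q, & R^e_{\tilde X^Q}&=-\tfrac1{27}R_X,\\
R^e_{X^L}&=\tfrac12\sum_lK_X^l, & R_{X^L}&=0,
\end{aligned}\tag{8}$$

where, with $z_f=m_f^2/m_b^2$,

$$\begin{aligned}
K_V^f&=-\tfrac{52}{243}-\tfrac8{81}i\pi+2b(z_f)-\tfrac{16}{81}\ell,\\
K_A^f&=-\tfrac{16}{81}+\tfrac32Q_f\left[-\tfrac{46}9-\tfrac89i\pi+2a(z_f)+\tfrac{16}3\ell\right].
\end{aligned}\tag{9}$$

To derive eq. (8), call a diagram *closed* if the current $\bar f\dots f$ forms a Dirac trace, and *open* otherwise. We group each diagram with its own counterterm diagrams. They share its colour and charge factor, owing to the uniform choice of evanescent operators.

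Open diagrams exist only for $f=s,b$. They contain a single fermion line, of charge $Q_d$. For a singlet operator, a virtual gluon gives the factor $C_F$ and a virtual photon gives $Q_d^2$, wherever they are attached. For an octet operator, a virtual photon gives $C_FQ_d^2$. The weight in $X^Q$ or $\tilde X^Q$ supplies one more $Q_d$.

In a closed diagram, the virtual boson must join the loop to the $b$–$s$ line. Otherwise, the loop is either a tadpole or a transverse two-point function of an on-shell gauge boson, and vanishes. The factor is $\frac12C_F=\frac23$ for a gluon and an octet operator, and $N_fQ_fQ_d$ for a photon and a singlet operator. The other two combinations vanish because ${\rm tr}\,T^a=0$. In particular, $R_X$ is purely open.

Let $K_X^f$ be the closed gluonic matrix element of $\tilde X^f$. The closed photonic matrix element of $X^f$ is then $-\frac12N_fQ_fK_X^f$. Adding the open and closed parts, and using $\tilde X^Q=-\frac13\tilde X+\tilde X^u+\tilde X^c$, we obtain eq. (8).

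To derive eq. (9), we compare with $P_2$. Its unrenormalized amplitude is $M_d+M_u$, where the photon is emitted from the $b$–$s$ line in $M_d$, and from the loop in $M_u$. In terms of eqs. (5.6)–(5.9) of ref. [8], at $\mu=m_b$,

$$\begin{aligned}
M_d&=4C_FQ_d\big(R^{(1)}_1+R^{(1)}_2\big)=\frac{16}{81\epsilon}+{\cal O}(1),\\
M_u&=4C_FQ_u\big(R^{(1)}_3+R^{(1)}_4\big)=-\frac4{3\epsilon}-\frac{58}9-\frac89i\pi+2a(z).
\end{aligned}\tag{10}$$

The current–current counterterms have vanishing one-loop matrix elements, and the penguin counterterm belongs to $M_d$. Thus $M_u$ is renormalized by dropping its pole, and the factor $(\mu/m_b)^{4\epsilon}$ supplies $\frac{16}3\ell$. Subtracting this from $R_2$ leaves

$$M_d^{ren}=-\tfrac{100}{243}-\tfrac8{81}i\pi+2b(z)-\tfrac{16}{81}\ell. \tag{11}$$

Let $J$ be the odd part of the Dirac string along the loop, before it is contracted with the operator vertex. In $M_d$, it is proportional to a single $\gamma$ matrix. In $M_u$, it is an antisymmetrized product of three, because the single-$\gamma$ part cancels by Furry's theorem. Including the sign of the fermion trace, the vertices multiply $J$ by

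$$\begin{array}{c|ccc} & P_2 & V^f & A^f\\ \hline \text{one }\gamma & -2+2\epsilon & -4 & 4\epsilon\\ \text{three }\gamma\text{'s} & 2+2\epsilon & 0 & 4\end{array}$$

The closed colour factor is half that of $P_2$. After replacing $z$ by $z_f$, we therefore have

$$K_V^{f,bare}=\frac{M_d}{1-\epsilon},\qquad K_A^{f,bare}=-\frac{\epsilon\,M_d}{1-\epsilon}+\frac{Q_f}{Q_u}\,\frac{M_u}{1+\epsilon}. \tag{12}$$

Only simple poles occur, so the counterterms are fixed by the values of these prefactors at $\epsilon=0$. The ${\cal O}(\epsilon)$ terms add $\frac{16}{81}$ to eq. (11) in the first case. They add $-\frac{16}{81}+\frac43Q_f/Q_u$ in the second. This proves eq. (9).

The coefficients of $\ell$ in eq. (8) give $\gamma^e_{O7}$ in table 2. For $\gamma^e_{O8}$, we apply the same argument to $b\to s\,gluon$ with a virtual photon, where no non-abelian vertices occur. In the closed diagrams of $X^f$, colour conservation forces the gluon onto the $b$–$s$ line. They equal $\frac32N_fQ_f$ times the $M_d$ part of $K_X^f$. For $\tilde X^f$, the gluon must leave the loop, and they equal $-\frac14$ times the $M_u$ part. The closed contributions to $\gamma^e_{O8}$ are thus

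$$-\tfrac8{27}N_fQ_f\ \ \text{for }V^f,\qquad -2Q_f\ \ \text{for }\tilde A^f,\qquad 0\ \ \text{for }A^f,\ \tilde V^f. \tag{13}$$

The starred entries follow from eq. (13) and the unstarred ones, because $X^Q=-\frac13X+X^u+X^c$, and likewise for octets.

Three checks are available.

1. Eqs. (8) and (9) reproduce all four entries $\gamma^e_{i7}$, $i=3,\dots,6$, of ref. [5]. They also reproduce its four entries for the QCD mixing of $P_i^Q$ into $P_7$.
2. The real part of $K_V^f$ at $z_f=0$ equals the coefficient of the number of light flavours in eq. (5.12) of ref. [13].
3. Removing the closed parts from $r_4$ and $r_6$ leaves $-\frac16r_3+\frac53$ and $-\frac16r_5+\frac{236}3$. All the transcendental and imaginary terms thus carry the expected relative colour factor $-\frac16$.

We now solve the RGEs (4) without expanding in $\alpha_{em}$. Define

$$\kappa(\mu)=\frac{\alpha_{em}(\mu)}{\alpha_s(\mu)},\qquad \xi=\frac{\beta_e}{\beta_0}=\frac{80}{69},\qquad S=\frac{(\hat\gamma^s)^T}{2\beta_0},\qquad E=\frac{(\hat\gamma^e)^T}{2\beta_0}.$$

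Since $\mu\,d\kappa/d\mu=\beta_0\alpha_s\kappa(1+\xi\kappa)/2\pi$, the RGEs become

$$\kappa(1+\xi\kappa)\frac{dC}{d\kappa}=(S+\kappa E)\,C. \tag{14}$$

With $\eta=\alpha_s(M_W)/\alpha_s(\mu_b)$ and $\kappa_b=\kappa(\mu_b)$, the solution is

$$C(\mu_b)=F(\kappa_b)\left(\frac{\kappa_b}{\kappa_W}\right)^{S}F^{-1}(\kappa_W)\,C(M_W),\qquad \kappa_W=\frac{\kappa_b}{\eta-\xi(1-\eta)\kappa_b}. \tag{15}$$

Here $F(\kappa)=\sum_nF_n\kappa^n$, with $F_0=1$ and

$$nF_n-[S,F_n]=\big(E-(n-1)\xi\big)F_{n-1}-\xi F_{n-1}S. \tag{16}$$

Indeed, eq. (16) is the condition that $F(\kappa)\kappa^S$ satisfies eq. (14). The distinct eigenvalues of $S$ are

$$\tfrac{16}{23},\ \ \tfrac{14}{23},\ \ 0.4086,\ \ \tfrac6{23},\ \ 0.1456,\ \ \tfrac3{23},\ \ 0,\ \ -0.4230,\ \ -\tfrac{12}{23},\ \ -0.8994,\ \ -\tfrac{24}{23}.$$

No two of them differ by an integer, so eq. (16) determines every $F_n$ uniquely. The point $\kappa=0$ is a singularity of the first kind. Hence the series converges up to the next singularity [14], i.e. for $|\kappa|<69/80$, and $F$ is invertible there by Liouville's formula. This standard construction extends the first- and second-order solutions of refs. [15,7,16]. Together with table 2, it sums all the leading logarithms.

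To see the size of the individual orders, write $C(\mu_b)=\sum_k\kappa_b^kC^{[k]}(s)$ with $s=\ln(1/\eta)$. Using $d\kappa/ds=-\kappa(1+\xi\kappa)$, we find

$$\frac{dC^{[k]}}{ds}=(k-S)\,C^{[k]}+\big((k-1)\xi-E\big)\,C^{[k-1]},\qquad C^{[k]}(0)=\delta_{k0}\,C(M_W), \tag{17}$$

where $C^{[-1]}=0$. The only non-vanishing initial conditions are $C_2=1$, $C_7$ and $C_8$. Consequently,

$$C_7^{[k]}=f_k(\eta)+g_k(\eta)\,C_7(M_W)+h_k(\eta)\,C_8(M_W). \tag{18}$$

The case $k=1$ is the result of ref. [5].

The functions $g_k$ and $h_k$ involve the dipole block only. In the variables $(C_7-\frac83C_8,\ C_8)$, this block is

$$S=\frac1{23}\begin{pmatrix}16&0\\0&14\end{pmatrix},\qquad E=\frac1{69}\begin{pmatrix}40&96\\-12&-28\end{pmatrix}.$$

In a component with eigenvalue $a$, a source $\eta^p$ in eq. (17) produces $(\eta^{a-k}-\eta^p)/(p+k-a)$. Two such steps give

$$\begin{aligned}
g_2={}&-0.08816\,\eta^{\frac{16}{23}}+0.58341\,\eta^{-\frac7{23}}-0.42402\,\eta^{-\frac9{23}}-0.30054\,\eta^{-\frac{30}{23}}+0.22931\,\eta^{-\frac{32}{23}},\\
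h_2={}&0.23510\,\eta^{\frac{16}{23}}-0.26335\,\eta^{\frac{14}{23}}-0.02223\,\eta^{-\frac7{23}}+0.05531\,\eta^{-\frac9{23}}\\
&+0.05659\,\eta^{-\frac{30}{23}}-0.06142\,\eta^{-\frac{32}{23}}.
\end{aligned}\tag{19}$$

The functions $f_k$ involve the full matrices. They are entire in $s$, so we write $f_k=\eta^{-1}\sum_nc_{k,n}s^n$. By eq. (17), $c_{k,n}$ is the $P_7$ component of the vector $Y_{k,n}$ defined by

$$(n+1)Y_{k,n+1}=(k-1-S)\,Y_{k,n}+\big((k-1)\xi-E\big)\,Y_{k-1,n}. \tag{20}$$

Here $Y_{0,0}$ is the unit vector along $P_2$, and the other $Y_{k,0}$ vanish. For example,

$$c_{2,2}=\frac9{4232}\left[\left(\frac{160}9+\frac83-\frac{16}9\right)\frac{208}{243}+\frac89\left(\frac{308}{729}+\frac8{27}\right)\right].$$

The term $\frac{160}9$ comes from the running of $\alpha_{em}$, and the last bracket from the starred rows. Iterating eq. (20) by hand gives table 3.

| $n$ | 1 | 2 | 3 | 4 | 5 | 6 | 7 |
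|---|---|---|---|---|---|---|---|
| $c_{1,n}$ | 0.05582 | −0.07465 | 0.02747 | −0.00595 | 0.00032 | 0.00021 | −0.00010 |
| $c_{2,n}$ | 0 | 0.03534 | −0.03676 | 0.00190 | −0.00219 | −0.00034 | −0.00004 |
| $c_{3,n}$ | 0 | 0 | 0.02534 | −0.01827 | −0.00907 | −0.00500 | … |

Table 3. Expansion coefficients of $\eta f_k(\eta)$ in powers of $s$.

For comparison with ref. [5], we adopt its inputs $\eta=0.56$, $\kappa_b=0.036$ and $m_t^2/M_W^2=4.7$, and treat them as exact. Then $C_7(M_W)=-0.195$ and $C_8(M_W)=-0.097$.

Table 3 gives $f_1=0.0214$, $f_2=0.0085$ and $f_3\simeq0.004$. We estimate the truncation errors by the last terms kept, which are below $10^{-5}$ for $f_{1,2}$ and about $3\times10^{-4}$ for $f_3$. The value of $f_1$ agrees with the closed formula of ref. [5]. The dipole initial conditions add $0.0111$, $0.0044$ and $0.0025$, respectively. Altogether,

$$C_7(\mu_b)=-0.313+0.0325\,\kappa_b+0.0129\,\kappa_b^2+0.006\,\kappa_b^3+\delta,\qquad |\delta|<8\times10^{-6}, \tag{21}$$

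where $\delta$ is the sum of all the terms with $k\ge4$.

To prove the bound on $\delta$, use the norm $\|C\|=\sum_Ow_O|C_O|$, with $w_A=2$, $w_{P_8}=\frac14$ and all other weights equal to 1. The induced norms of $S$ and $E$ are the largest of the row sums $\sum_{O'}|\gamma_{OO'}|w_{O'}/(2\beta_0w_O)$. The maxima occur in row $\tilde A^Q$ of table 1 and in row $V^Q$ of table 2. They give $\|S\|<1.71$ and $\|E\|<1.57$. Moreover, $\|C(M_W)\|<1.22$.

At an intermediate point $0\le s'\le s$, we have $dC/ds'=-(S+\kappa E)C$, with

$$\kappa=\frac{\kappa_b\,e^{s-s'}}{1-\xi\kappa_b(e^{s-s'}-1)},\qquad \int_0^s\kappa\,ds'=-\frac1\xi\ln(1-t),\qquad t=\xi\kappa_b\frac{1-\eta}{\eta}.$$

The expansion of $\kappa$ in powers of $\kappa_b$ has non-negative coefficients. We may therefore take norms term by term in the ordered exponential. It follows that $\sum_k\kappa_b^k\|C^{[k]}\|$ is majorized, coefficient by coefficient, by

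$$\|C(M_W)\|\;\eta^{-\|S\|}\,(1-t)^{-\|E\|/\xi}. \tag{22}$$

For our inputs, $t<0.0328$, the prefactor is below $3.3$, and $\|E\|/\xi<1.36$. The $t^4$ term of eq. (22) is smaller than $7.5\times10^{-6}$, and each further term is less than $0.036$ times the preceding one. This proves the bound. It also shows that the expansion converges for $\kappa_b<1.09$, which is thirty times the physical value.

We normalize the rate as in ref. [5], i.e. we leave aside the QED corrections to its overall prefactor. The complete leading-logarithmic effect is then

$$\frac{\Delta BR}{BR}=\left(\frac{C_7(\mu_b)}{C_7^{[0]}}\right)^2-1\simeq(-0.748-0.009-0.0001\pm0.005)\%. \tag{23}$$

The first three numbers are the orders $\kappa_b$, $\kappa_b^2$ and $\kappa_b^3$. The last one is the bound on all higher orders, and contains no parametric uncertainty.

We return to order $\alpha_{em}(\alpha_sL)^n$. It requires the photonic matrix elements $r_i^e$ of $P_3,\dots,P_6$. It also requires the gluonic ones $r_i^Q$ of $P_3^Q,\dots,P_6^Q$, whose Wilson coefficients are ${\cal O}(\kappa_b)$. Eqs. (3), (8) and (9) give

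$$\begin{aligned}
r_3^e&=\tfrac1{12}r_3+\tfrac{26}{243}+\tfrac4{81}i\pi-2b(z)+b(1),\\
r_5^e&=\tfrac1{12}r_5+\tfrac{20897}{243}+\tfrac{1228}{81}i\pi-12a(z)-20b(z)-3a(1)+10b(1),\\
r_4^Q&=-\tfrac13r_4-\tfrac{104}{243}-\tfrac{16}{81}i\pi+2b(z),\\
r_6^Q&=-\tfrac13r_6-\tfrac{16520}{243}-\tfrac{1024}{81}i\pi+12a(z)+20b(z),\\
r_4^e&=\tfrac19r_3,\qquad r_6^e=\tfrac19r_5,\qquad r_3^Q=-\tfrac13r_3,\qquad r_5^Q=-\tfrac13r_5 .
\end{aligned}\tag{24}$$

We set $\mu_b=m_b$ and $m_c/m_b=0.22$, for which ${\rm Re}\,a(z)=0.97$ and ${\rm Re}\,b(z)=-0.036$. The Wilson coefficients are read from the other components of the vectors $Y_{k,n}$. For $(V,\tilde V,A,\tilde A)$,

$$C^{[0]}=(-0.0002,\,-0.0565,\,0.00273,\,0.00577),\qquad {\rm Re}\,r^e=(1.05,\,1.12,\,11.35,\,1.58).$$

For $(V^Q,\tilde V^Q,A^Q,\tilde A^Q)$,

$$C^{[1]}=(-0.0341,\,0.0000,\,0.0000,\,0.00506),\qquad {\rm Re}\,r=(-3.35,\,-0.14,\,-4.74,\,-9.43).$$

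With $\alpha_{em}=1/132$, the interference of these terms with the leading amplitude gives

$$\frac{\Delta BR}{BR}\simeq\frac{2}{C_7^{[0]}}\,\frac{\alpha_{em}}{4\pi}\,(-0.023+0.067)\simeq-0.02\%. \tag{25}$$

Unlike eq. (23), this number is scheme dependent. The dependence must cancel against the other contributions of the same order. Among them, the three-loop ${\cal O}(\alpha_{em}\alpha_s)$ mixing into the dipole operators remains unknown, and its effect may well exceed those found here. We have also restricted ourselves to the two-body amplitude, so QED corrections to multi-parton penguin contributions such as those of ref. [17] are not included.

In summary, the leading QED and QCD logarithms in the $b\to s\gamma$ amplitude are now resummed to all orders in both couplings. The terms beyond ${\cal O}(\alpha_{em}/\alpha_s)$ lower the branching ratio by about $0.01\%$. The two-loop $b\to s\gamma$ matrix elements needed at the next logarithmic order are now complete as well, and the new ones contribute about $-0.02\%$. Both effects are far below the present uncertainty.
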